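# Optoacoustic entanglement with couplings below the thermal reheating rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulsed Brillouin scattering entangles light with hot acoustic phonons, but existing schemes give appreciable entanglement only if the coupling $g$ is comparable to the reheating rate $A=\Gamma n_{\rm th}$. We prove that this requirement holds for a Stokes pump of any waveform, and we remove it in two ways. With simultaneous Stokes and anti-Stokes pumps and one phase flip, the required coupling drops to $(3/16)^{1/3}A^{5/6}\gamma^{1/6}$, where $\gamma$ is the optical loss rate. At high temperature this value is optimal among all two-pump waveforms, prefactor included. If arbitrary Gaussian operations on the light are allowed, we find the largest possible logarithmic negativity in closed form. It is set by $g/\sqrt{\gamma A}$ and is reached by adding constant parametric gain to the Stokes wave. Neither scheme needs precooling. For parameters at which a Stokes pump alone cannot exceed $E_{\mathcal N}=0.011$ at room temperature, the parametric scheme gives $E_{\mathcal N}\ge0.79$.

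---

Entanglement between light and mechanical motion links quantum communication to solid-state storage and sensing. Its main obstacle is the thermal environment of the mechanical mode. In cavity optomechanics this has motivated pulsed protocols [1], optimized pump waveforms [2], cooling followed by two-mode squeezing [3], and operation in the unstable regime [4,5].

Brillouin-active waveguides bring these ideas to a continuum of traveling phonons [6], and strong coupling has been observed in such a system [7]. Zhu, Genes and Stiller [8] showed that a short Stokes pulse entangles photons with phonons that start in thermal equilibrium. They estimated $E_{\mathcal N}^{\max}\approx-\ln[1-2(g/A)^2]$ and predicted $E_{\mathcal N}=0.3$ at 30 K. The coupling must therefore compete with the reheating rate $A$, a condition that also governs their later memory proposal [9]. Since $g^2$ is proportional to the pump power, the required power grows as the square of the temperature.

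In this work, we determine how far this condition can be relaxed. We find three levels: the coupling needed for $E_{\mathcal N}\sim1$ scales as $A$ with a Stokes pump, as $A^{5/6}\gamma^{1/6}$ with two pumps, and as $(\gamma A)^{1/2}$ with parametric gain. The mechanisms build on known ideas. Two pumps can entangle two *optical* modes through a hot mechanical mediator [10–13], and squeezing can enhance an interaction or the entanglement it creates [14–17]. Comparing the coupling with the noise tells when separability is preserved [18,19], and related bounds exist for noisy Gaussian operations and for steady states under feedback [20,21]. To our knowledge, the phase-flip protocol, its optimal scaling law, and the attainable limit on the *amount* of photon-phonon entanglement are new. All numbers below are evaluations of closed formulas.

**Brillouin scattering with two optical modes.**— We use the undepleted-pump model of Ref. [8] at wavenumber $k$. A phonon mode $b$ couples to a Stokes mode $a$ and a second optical mode $\tilde a$:

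$$
\begin{aligned}
\dot a&=-(\tfrac\gamma2+i\Delta_a)a-u\,b^\dagger-\chi\tilde a^\dagger+\sqrt\gamma\,\xi_a,\\
\dot{\tilde a}&=-(\tfrac{\tilde\gamma}2+i\Delta_{\tilde a})\tilde a-w^*b-\chi a^\dagger+\sqrt{\tilde\gamma}\,\xi_{\tilde a},\\
\dot b&=-(\tfrac\Gamma2+i\Delta_b)b-u\,a^\dagger+w\,\tilde a+\sqrt\Gamma\,\xi_b .
\end{aligned}\tag{1}
$$

Here $u(t)$ and $w(t)$ are the complex Stokes and anti-Stokes couplings, and $\chi$ is a real parametric gain rate. The shifts $\Delta_j$ vanish at $k=0$. Reference [8] has $\chi=0$ and applies $u$ and $w$ one after the other.

The optical baths are in the vacuum state and the acoustic bath has occupation $n\equiv n_{\rm th}$, so $A=\Gamma n$. Unless stated otherwise, the light starts in vacuum and the phonons in a thermal state of occupation $n_0$. The logarithmic negativity $E_{\mathcal N}$ [22] refers to the bipartition between the phonons and the light. When only $u$ is applied, it coincides with the quantity studied in Ref. [8].

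Instead of the covariance matrix, we follow the operator $W=\alpha a^\dagger+\tilde\alpha\tilde a+\beta b$, whose coefficients obey

$$
\begin{aligned}
\dot\alpha&=(\tfrac\gamma2-i\Delta_a)\alpha+u\beta+\chi\tilde\alpha,\\
\dot{\tilde\alpha}&=(\tfrac{\tilde\gamma}2+i\Delta_{\tilde a})\tilde\alpha-w\beta+\chi\alpha,\\
\dot\beta&=(\tfrac\Gamma2+i\Delta_b)\beta+u^*\alpha+w^*\tilde\alpha .
\end{aligned}\tag{2}
$$

Then $W$ changes only through noise, and its variance $S=\langle WW^\dagger+W^\dagger W\rangle$ satisfies

$$
\dot S=\gamma|\alpha|^2+\tilde\gamma|\tilde\alpha|^2+\Gamma(2n+1)|\beta|^2,\tag{3}
$$

with $S=|\alpha|^2+|\tilde\alpha|^2+(2n_0+1)|\beta|^2$ at $t=0$. Appendix A shows that

$$
e^{E_{\mathcal N}}=\max\Big[1,\ \max\frac NS\Big],\qquad N=|\alpha|^2-|\tilde\alpha|^2+|\beta|^2,\tag{4}
$$

where the inner maximum runs over the nonzero solutions of Eq. (2). Large entanglement thus requires $|\beta|$ to become large at the end while staying small before. For example, a square Stokes pulse with $\alpha(0)=1$ and $\beta(0)=0$ gives $S/N\approx1-2g^2t^2+\frac23g^2At^3$, the short-time result of Ref. [8].

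In the examples we take the parameters of Ref. [8]: $\Gamma/2\pi=2$ MHz, $\gamma=0.05\,\Gamma$, $\Omega_{\rm ac}/2\pi=7.7$ GHz, optical group velocity $v=1.25\times10^8$ m/s, and $g=30\,\Gamma$. This gives $n=80.7$ at 30 K and $n=811$ at 300 K, and we set $n_0=n$.

**Limit of the Brillouin Stokes interaction.**— Let $w=\chi=0$ and $|u(t)|\le g$. For every waveform, duration, wavenumber and $n_0$, reaching $E_{\mathcal N}>E>0$ requires (Appendix B)

$$
g>\frac A2\,e^{E}\sqrt{\tanh(E/2)} .\tag{5}
$$

In particular $E_{\mathcal N}\le8g^2/A^2$. Neither pulse shaping nor ground-state precooling lifts the condition found in Ref. [8]. In our example $E_{\mathcal N}\le0.46$ at 30 K and $E_{\mathcal N}\le0.011$ at 300 K.

**Optoacoustic entanglement via simultaneous Stokes and anti-Stokes interaction.**— We now let the two pumps of Ref. [8] overlap in time, with $|u|,|w|\le g$, $\chi=0$ and $\tilde\gamma=\gamma$. The protocol has two steps:

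1. Apply $u\approx g$ and $w\approx-g$ for a long time $\tau_1$. This correlates the two optical modes while keeping the thermal noise largely out of the correlated quadratures.
2. Flip the phase of the second pump, so that $u=w=g$, for a short time $\tau_2$. The correlations now enhance the photon-phonon interaction.

The mechanism can be read off Eq. (2) with $\sigma=\alpha+\tilde\alpha$. In step 1, $\sigma$ grows at the rate $2g\beta$ while $\beta$ stays small. Balancing the optical and thermal terms of Eq. (3) gives a cost $S\approx\sqrt{\gamma A}\,\sigma^2/2g$. In step 2, $\beta$ grows at the enhanced rate $g\sigma$, which adds $2A\beta^3/3g\sigma$ to $S$ and yields $N\approx2\beta^2$. The ratio $S/N$ is smallest at $\beta/\sigma=y_0$, where it equals $g_*/g$, with

$$
y_0=\Big(\frac{9\gamma}{4A}\Big)^{1/6},\qquad g_*=\frac{Ay_0}2=\Big(\frac3{16}\Big)^{1/3}A^{5/6}\gamma^{1/6}.\tag{6}
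$$

Two rigorous statements confirm this estimate. First, for all complex waveforms $u(t),w(t)$, all durations, all $k$ and all $n_0$, reaching $E_{\mathcal N}>E>0$ requires (Appendix C)

$$
g^3>g_*^3\,e^{3E}\,\big[1-2y_0^2\coth(E/2)\big].\tag{7}
$$

Second, for $k=0$, $\gamma\le\Gamma$, $n\ge10$ and $n_0\le n$, the two-step protocol reaches $E_{\mathcal N}\ge E$ whenever (Appendix D)

$$
g\ge g_*\,e^{E}\,\big(1+2/n+y_0^4\big).\tag{8}
$$

The two conditions merge at high temperature. For $n\to\infty$ at fixed $\gamma/\Gamma\le1$ and fixed $g/g_*$, the optimum over all waveforms is therefore

$$
E_{\mathcal N}^{\max}\to\max\big[0,\ \ln(g/g_*)\big].\tag{9}
$$

In this limit $g/A\to0$, so a Stokes pump alone gives $E_{\mathcal N}\to0$. Likewise, for $\gamma\to0$ any amount of entanglement can be reached at any fixed coupling and temperature.

At 30 K we have $g_*=13.5\,\Gamma$, and Eq. (8) gives $E_{\mathcal N}\ge0.76$ with $\tau_1=0.37\ \mu$s and $\tau_2<0.9$ ns. Even if the power of both pumps were put into the Stokes pump, Eq. (5) would limit $E_{\mathcal N}$ to $0.64$. At 300 K the threshold is $g_*=92\,\Gamma$, compared with $A=811\,\Gamma$.

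Step 1 needs the pump powers balanced to a relative accuracy of order $\gamma/A$. For backward scattering it also amplifies the modes with $0<|k|v<3^{3/4}g$ (Appendix F). The waveguide should therefore be closed into a loop whose mode spacing exceeds this band, which in our example means $L<0.9$ m. The next scheme needs no loop.

**Optoacoustic entanglement via parametric gain.**— Let us now allow arbitrary Gaussian operations on the light, including squeezing, auxiliary modes and homodyne conditioning. The initial state may be any Gaussian state in which light and phonons are separable. We assume only that $|u|^2+|w|^2\le g^2$, and that the optical modes coupled to the phonons suffer unmonitored loss at the rate $\gamma$. Then at all times (Appendix E)

$$
E_{\mathcal N}\le E_{\rm G}=\ln\frac{n+1+\sqrt{n^2+(2n+1)\,\mathcal C}}{2n+1},\qquad\mathcal C=\frac{4g^2}{\gamma\Gamma}.\tag{10}
$$

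For $\mathcal C\gg n\gg1$ this is $E_{\rm G}\approx\frac12\ln(2g^2/\gamma A)$.

For $\gamma\le\Gamma$ the bound is tight at every temperature and coupling. Take one constant Stokes pump, $u=g$ and $w=0$, and let $\tilde a$ be a lossless idler that is parametrically amplified together with the Stokes wave. For a suitable constant $\chi$, the entanglement at $k=0$ converges exponentially in time to $E_{\rm G}$, whatever $n_0$ is.

Appendix E gives an exact lower bound for finite times and a lossy idler. For a co-propagating idler and $\chi\gg g,\Gamma$, its long-time form is

$$
E_{\mathcal N}\gtrsim-\ln\left[\frac A{2\chi}+\frac{(\gamma+\tilde\gamma)(\chi^2+\delta^2)}{4g^2\chi}\right],\qquad\delta=\Delta_a+\Delta_b .\tag{11}
$$

The task of outrunning the reheating rate has passed from the Brillouin coupling to the purely optical rate $\chi$. An idler as lossy as the Stokes wave lowers the optimum by only about $\frac12\ln2$, and the entanglement extends over a band $|\delta|\sim\chi$.

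As an example take $\tilde\gamma=\gamma$ and $\chi\approx1000\,\Gamma$, which is a gain of 8.7 dB/cm. After 0.46 ns, or 50 dB of gain, the exact bound gives the third row of Table I.

**Table I.** Photon-phonon entanglement at $g=30\,\Gamma$.

| Scheme | Coupling scale | 30 K | 300 K |
|---|---|---|---|
| Stokes pump, any waveform or precooling | $A$ | $\le0.46$ | $\le0.011$ |
| Two pumps with phase flip | $A^{5/6}\gamma^{1/6}$ | $\ge0.76$ | $g<g_*$ |
| Stokes pump with parametric gain | $(\gamma A)^{1/2}$ | $\ge2.5$ | $\ge0.79$ |
| Gaussian optimum $E_{\rm G}$ | $(\gamma A)^{1/2}$ | $3.07$ | $1.97$ |

This scheme needs neither pulses nor an infinite medium. Appendix F treats a finite open waveguide with continuous-wave pumps. A length of 4 cm with 35 dB of parametric gain supports stationary entanglement $E_{\mathcal N}\ge0.70$ at 30 K.

**Optical readout of entanglement.**— As in Ref. [8], the phonons can be read by an anti-Stokes pulse. We switch off $u$, $w$ and $\chi$, and couple $b$ for a time $\tau$ to a fresh vacuum mode $c$. We add a term $\alpha_cc$ to $W$, with its initial value chosen so that $\beta=0$ at the end of the pulse. Counting $c$ on the acoustic side adds $|\alpha_c|^2$ to both $S$ and $N$.

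The beam-splitter coupling conserves $|\beta|^2+|\alpha_c|^2$, so during the pulse

$$
\frac d{dt}(S-N)=2A|\beta|^2+2\tilde\gamma|\tilde\alpha|^2 .\tag{12}
$$

For short pulses $\beta$ falls linearly to zero, and the total increase is approximately $(\frac23A|\beta|^2+2\tilde\gamma|\tilde\alpha|^2)\tau$ in terms of the initial values. The inequality $S<N$ therefore survives a sufficiently short readout pulse of any strength. It can then be tested by homodyne detection of three optical modes. Since the readout acts only on the acoustic side, this test certifies the photon-phonon entanglement. The signal is weak, however, if the readout coupling is far below $A$.

Transmitting $a$ and $\tilde a$ with efficiency $\eta$ adds $2|\tilde\alpha|^2(1-\eta)/\eta$ to $S-N$. Before readout, the two-pump example tolerates about 20% loss by this criterion. The room-temperature parametric example tolerates only about $5\times10^{-4}$. Its gain must therefore be undone inside the waveguide before out-coupling, by reversing the sign of $\chi$ as in an SU(1,1) interferometer [23].

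**Conclusions and outlook.**— The reheating rate sets the required coupling for a lone Stokes pump, but not for optoacoustic entanglement in general. Overlapping two pumps lowers the required power from $n^2$ to $n^{5/3}$, and no two-pump waveform scales better. Parametric gain lowers it to $n$ and reaches the exact Gaussian limit.

These statements hold within the linear model of Eq. (1), which omits pump depletion, Kerr and Raman processes, and off-resonant scattering. The last of these would have to be included at the gain $\chi\sim\Omega_{\rm ac}$ needed to reach $E_{\rm G}$ at 300 K. Combining the assumed parametric gain with the low loss of Ref. [8] is an open experimental task. Whether non-Gaussian control of the light can exceed Eq. (10) is an open theoretical one.

## Appendix A: Logarithmic negativity from classical trajectories

Inserting Eqs. (1) and (2) into $W$ gives

$$
\dot W=\sqrt\gamma\,\alpha\,\xi_a^\dagger+\sqrt{\tilde\gamma}\,\tilde\alpha\,\xi_{\tilde a}+\sqrt\Gamma\,\beta\,\xi_b,
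$$

which implies Eq. (3). Since Eq. (2) is linear, every operator $W$ at time $t$ is the endpoint of one solution. Define

$$
Q=[W^\dagger,W]=|\alpha|^2-|\tilde\alpha|^2-|\beta|^2 .
$$

Positivity of $\langle WW^\dagger\rangle$ and $\langle W^\dagger W\rangle$ gives $S\ge|Q|$. Partial transposition reverses the acoustic commutator and turns $Q$ into $N=Q+2|\beta|^2$. From Eq. (2),

$$
\begin{aligned}
\dot Q&=\gamma|\alpha|^2-\tilde\gamma|\tilde\alpha|^2-\Gamma|\beta|^2,\\
\dot N&=\gamma|\alpha|^2-\tilde\gamma|\tilde\alpha|^2+\Gamma|\beta|^2+4\,{\rm Re}\big[(u\alpha^*+w\tilde\alpha^*)\beta\big].
\end{aligned}\tag{A1}
$$

Let $\mathcal V$ be the covariance matrix, $\tilde\Omega$ the partially transposed symplectic form, and $\lambda_-$ the smallest symplectic eigenvalue after partial transposition. When one party consists of a single mode, at most one such eigenvalue is below $1/2$ [24]. Hence $E_{\mathcal N}=\max[0,-\ln2\lambda_-]$ [22].

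Throughout we write $\mu=e^{-E}$ with $E>0$. By Williamson's normal form, $E_{\mathcal N}\le E$ is equivalent to $2\mathcal V+i\mu\tilde\Omega\ge0$. This in turn says that

$$
S\ge\mu N\quad\text{for every linear combination of mode operators.}\tag{A2}
$$

A general combination is $W_1+W_2^\dagger$, with $W_{1,2}$ of the form $W$, and it has $N=N_1-N_2$. The dynamics and the initial state are invariant under $(a^\dagger,\tilde a,b)\to e^{i\phi}(a^\dagger,\tilde a,b)$, so $S=S_1+S_2$. The inequality $S_2\ge-\mu N_2$ always holds, because $-N_2\le-Q_2\le S_2$. It is therefore enough to test operators of the form $W$, which proves Eq. (4).

Below we use an elementary barrier principle. If a locally Lipschitz function has $f(0)\ge0$, and $\dot f\ge0$ at almost every time at which $f<0$, then $f$ never becomes negative.

## Appendix B: Bound for the Brillouin Stokes process

The mode $\tilde a$ is decoupled, so we set $\tilde\alpha=0$. Suppose that Eq. (5) fails, that is, $2\mu g\le A\sqrt{\tanh(E/2)}$. Let $f=S-\mu N$, for which $f(0)\ge0$.

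If $f<0$, then

$$
|\alpha|^2-|\beta|^2\le S<\mu\big(|\alpha|^2+|\beta|^2\big).
$$

Since $(1-\mu)/(1+\mu)=\tanh(E/2)$, this gives $|\beta|>|\alpha|\sqrt{\tanh(E/2)}$. Equations (3) and (A1) then yield

$$
\dot f\ge2A|\beta|^2-4\mu g|\alpha||\beta|\ge0 .
$$

Thus $f\ge0$ for all solutions and all times, and $E_{\mathcal N}\le E$.

## Appendix C: Bound for arbitrary two-pump waveforms

*Reduction to real variables.* Define $u'={\rm Re}(u\alpha^*\beta)/|\alpha\beta|$ and $w'={\rm Re}(w\tilde\alpha^*\beta)/|\tilde\alpha\beta|$, each set to zero where its denominator vanishes. Put

$$
u_\pm=\tfrac12(u'\pm w'),\qquad\sigma=|\alpha|+|\tilde\alpha|,\qquad d=|\alpha|-|\tilde\alpha|,
$$

and write $\beta$ for $|\beta|$. Then $|u_+|+|u_-|\le g$ and $|d|\le\sigma$. The moduli are locally Lipschitz, and their derivatives vanish almost everywhere on their zero sets. Equation (2) therefore gives, for almost every $t$,

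$$
\dot\sigma=\tfrac\gamma2\sigma+2u_-\beta,\qquad\dot d=\tfrac\gamma2d+2u_+\beta,\qquad\dot\beta=\tfrac\Gamma2\beta+u_+\sigma+u_-d .\tag{C1}
$$

All detunings have dropped out, and $Q=\sigma d-\beta^2$.

Let $S_\mu=S-\mu Q$. The condition $S\ge\mu N$ becomes $S_\mu\ge2\mu\beta^2$, and

$$
\begin{aligned}
\dot S_\mu&=\tfrac\gamma2(\sigma^2+d^2-2\mu\sigma d)+\Gamma(2n+1+\mu)\beta^2,\\
S_\mu(0)&=\tfrac12(\sigma^2+d^2-2\mu\sigma d)+(2n_0+1+\mu)\beta^2 .
\end{aligned}\tag{C2}
$$

*Barrier function.* Put $\epsilon=y_0^2\coth(E/2)$ and $Y=2\mu g/A$. Suppose that Eq. (7) fails, which means $Y^3\le y_0^3(1-2\epsilon)$. Then $\epsilon<1/2$ and $Y\le y_0$, so

$$
Y^2\le\epsilon\,\frac{1-\mu}{1+\mu}\le\epsilon(1-\mu).\tag{C3}
$$

Define

$$
\Phi(\sigma,\beta)=\begin{cases}\dfrac{2\mu}3\Big(Y^2\sigma^2+\dfrac{2\beta^3}{Y\sigma}\Big),&\beta<Y\sigma,\\[2mm]2\mu\beta^2,&\beta\ge Y\sigma.\end{cases}\tag{C4}
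$$

This function is continuously differentiable, and $\Phi\ge2\mu\beta^2$ by the inequality of arithmetic and geometric means. It suffices to prove $S_\mu\ge\Phi$, which we do with the barrier principle.

*Initial value.* Equations (C2)–(C4) give

$$
S_\mu(0)\ge\tfrac12(1-\mu^2)\sigma^2+2\mu\beta^2\ge\tfrac23\mu Y^2\sigma^2+2\mu\beta^2\ge\Phi .
$$

*Region $\beta\ge Y\sigma$.* Here

$$
\dot\Phi\le2\mu\Gamma\beta^2+4\mu g\sigma\beta\le(2\mu\Gamma+2A)\beta^2\le\dot S_\mu .
$$

*Region $\beta<Y\sigma$, at times when $S_\mu<\Phi$.* The uncertainty relation $S\ge|Q|$ gives $(1-\mu)|Q|\le S_\mu<2\mu Y^2\sigma^2$. Hence

$$
\sigma|d|\le\beta^2+|Q|\le\frac{1+\mu}{1-\mu}\,Y^2\sigma^2\le\epsilon\sigma^2 .
$$

In this region the derivatives of $\Phi$ satisfy

$$
0\le\partial_\sigma\Phi\le\tfrac43\mu Y^2\sigma,\qquad\partial_\beta\Phi=\frac{2A\beta^2}{g\sigma}\le4\mu\beta .
$$

With $q=|u_-|/g\in[0,1]$ and $|u_+|\le g(1-q)$, we obtain

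$$
\begin{aligned}
\dot\Phi&\le\tfrac23\mu Y^2\gamma\sigma^2+\tfrac43AY^3q\,\sigma\beta+2\mu\Gamma\beta^2+2A(1-q+q\epsilon)\beta^2,\\
\dot S_\mu&\ge\tfrac\gamma2(1-2\mu\epsilon)\sigma^2+(2A+2\mu\Gamma)\beta^2 .
\end{aligned}
$$

Equation (C3) implies $2\mu\epsilon+\frac43\mu Y^2\le2\epsilon$. Subtracting the two lines therefore gives

$$
\begin{aligned}
\dot S_\mu-\dot\Phi&\ge q\Big[(1-2\epsilon)\big(\tfrac\gamma2\sigma^2+2A\beta^2\big)-\tfrac43AY^3\sigma\beta\Big]\\
&\ge q\,\sigma\beta\Big[2(1-2\epsilon)\sqrt{\gamma A}-\tfrac43AY^3\Big]\ge0 .
\end{aligned}
$$

The last step uses $\frac43Ay_0^3=2\sqrt{\gamma A}$. Hence $S_\mu\ge\Phi$ at all times and $E_{\mathcal N}\le E$, which proves Eq. (7).

## Appendix D: Entanglement generated by the two-step protocol

For $k=0$ and real pumps, real solutions of Eq. (2) obey Eqs. (C1) and (C2) with $\sigma=\alpha+\tilde\alpha$, $d=\alpha-\tilde\alpha$ and $u_\pm=(u\pm w)/2$. We will use

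$$
\dot S_\mu\le\tfrac\gamma2(\sigma+|d|)^2+2A(1+1/n)\beta^2 .\tag{D1}
$$

Define $y_1=y_0^3/3=\frac12\sqrt{\gamma/A}$ and $J=Ay_0^3/g=3\sqrt{\gamma A}/2g$. The assumptions of Eq. (8) give $g\ge g_*$, $y_1^2\le1/4n$ and $y_0^2<0.61$.

*Step 1.* Choose the constant couplings

$$
u_-=g\Big(1-\frac1{4n}\Big),\qquad u_+=u_-y_1^2-\frac{\Gamma-\gamma}4\,y_1 .\tag{D2}
$$

We have $u_-y_1^2\le g/4n$ and $\Gamma y_1/4=g_*y_0^2/6n\le g/4n$. Thus $|u_+|\le g/4n$, and the constraint $|u|,|w|\le g$ is met.

Substitution shows that Eq. (C1) has the solution

$$
(\sigma,d,\beta)=(1,d_1,y_1)\,e^{\kappa(t-\tau_1)},\qquad d_1=\frac{u_+}{u_-},\qquad\kappa=\frac\gamma2+2u_-y_1 .
$$

Here $|d_1|\le1/(4n-1)$, so $(1+|d_1|)^2\le1+1/n$. By Eq. (D1), step 1 increases $S_\mu$ by at most

$$
\frac{\gamma(1+1/n)}{4u_-y_1}\le\frac J3\Big(1+\frac2n\Big).
$$

By Eq. (C2), the initial value obeys $S_\mu(0)\le(1+1/n)e^{-2\kappa\tau_1}$. This is at most $2J/3n$ if we take

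$$
\tau_1=\frac1{2\kappa}\ln\frac{(n+1)g}{\sqrt{\gamma A}} .
$$

*Step 2.* Set $u_+=g$ and $u_-=0$, and stop when $\beta=y_0$. During this step $\sigma=e^{\gamma(t-\tau_1)/2}\ge1$, so $\dot\beta\ge g$. Changing the integration variable from $t$ to $\beta$ gives

$$
\tau_2\le\frac{y_0}g,\qquad\int\beta\,dt\le\frac{y_0^2}{2g},\qquad\int\beta^2dt\le\frac{y_0^3}{3g}.
$$

The thermal term of Eq. (D1) therefore adds at most $\frac23J(1+1/n)$.

Moreover, $|d|\le\sigma(|d_1|+y_0^2)$ and $\gamma\tau_2\le2\gamma/A\le0.2$. Hence $(\sigma+|d|)^2\le e^{0.2}(1.64)^2<9/2$, and the optical term adds at most $9\gamma y_0/4g=Jy_0^4$.

Summing the four contributions, we find at the final time

$$
\frac{S_\mu}{2\beta^2}\le\frac J{2y_0^2}\Big(1+\frac2n+y_0^4\Big)=\frac{g_*}g\Big(1+\frac2n+y_0^4\Big).
$$

Under Eq. (8) this is at most $\mu$. Thus $S\le\mu N$, and Eq. (4) gives $E_{\mathcal N}\ge E$.

## Appendix E: Gaussian limit and its saturation

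*Upper bound.* The number $\mu=e^{-E_{\rm G}}$ is the root in $(0,1)$ of

$$
\gamma\Gamma(1-\mu)(2n+1-\mu)=4g^2\mu^2 .\tag{E1}
$$

A separable initial state satisfies Eq. (A2) by the Peres–Simon criterion [25]. We show that every allowed operation preserves Eq. (A2), now without assuming phase invariance of the state.

First consider the Brillouin evolution. Write a general combination as $W_1+W_2^\dagger+W_{\rm aux}$, where the last term contains the auxiliary optical modes, and let $W_{1,2}$ follow Eq. (2). The baths are phase insensitive, so

$$
\dot S-\mu\dot N=(\dot S_1-\mu\dot N_1)+(\dot S_2+\mu\dot N_2).
$$

Put $r^2=|\alpha|^2+|\tilde\alpha|^2$ for either of $W_{1,2}$. Equations (3) and (A1) and the Cauchy–Schwarz inequality bound each bracket from below by

$$
\gamma(1-\mu)r^2+\Gamma(2n+1-\mu)|\beta|^2-4\mu g\,r|\beta| .\tag{E2}
$$

By Eq. (E1) this is a perfect square, and hence nonnegative.

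Next consider operations on the light.

- A quadratic optical Hamiltonian, including the $\chi$ term, changes neither $S$ nor $N$ along the trajectory.
- A Gaussian optical channel maps an operator to an input operator plus an independent noise operator $F$. This adds $S_F$ to $S$ and $Q_F$ to $N$, with $S_F\ge|Q_F|$. The same holds for loss in auxiliary modes.
- After homodyne detection of commuting quadratures $X_j$, the conditional variance of an operator $W$ on the remaining modes is $\min_{c_j}S(W+\sum_jc_jX_j)$. The added terms do not change $N$.

Thus Eq. (A2) holds at all times, which proves Eq. (10).

*Saturation.* Let $u=g$, $w=0$, $k=0$ and $\tilde\gamma\le\gamma\le\Gamma$. For any $0<\rho\le1$ define

$$
\kappa=\frac\Gamma2+\frac g\rho,\qquad\chi^2=\Big(\kappa-\frac{\tilde\gamma}2\Big)\Big(\kappa-\frac\gamma2-g\rho\Big),\qquad s=\frac\chi{\kappa-\tilde\gamma/2}.\tag{E3}
$$

Then $0\le s\le1$, and $(\alpha,\tilde\alpha,\beta)=(1,s,\rho)e^{\kappa t}$ solves Eq. (2). Along this solution $\dot S/\dot N$ has the constant value

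$$
\mu_\infty=\frac{P_S}{P_N},\qquad
\begin{aligned}P_S&=\gamma+\tilde\gamma s^2+\Gamma(2n+1)\rho^2,\\P_N&=\gamma-\tilde\gamma s^2+\Gamma\rho^2+4g\rho .\end{aligned}\tag{E4}
$$

Since $N\propto e^{2\kappa t}$, integration and Eq. (4) give the exact bound

$$
E_{\mathcal N}(t)\ge-\ln\big[\mu_\infty+(\mu_0-\mu_\infty)e^{-2\kappa t}\big],\qquad\mu_0=\frac{1+s^2+(2n_0+1)\rho^2}{1-s^2+\rho^2}.\tag{E5}
$$

For $\tilde\gamma=0$ choose

$$
\rho^2=\frac{\gamma(1-\mu)}{\Gamma(2n+1-\mu)}\le1 .
$$

The square (E2) then vanishes, so $P_S=\mu P_N$. Equations (10) and (E5) together show that $E_{\mathcal N}(t)\to E_{\rm G}$.

The example in Table I has $\tilde\gamma=\gamma$, $\rho=0.03$ and $e^{2\kappa t}=10^5$. It gives $(\mu_\infty,\mu_0)=(0.0683,1.19\times10^3)$ at 30 K and $(0.4336,1.92\times10^3)$ at 300 K.

## Appendix F: Continuum of modes and finite waveguides

*Bandwidth.* A co-propagating idler with matched group velocity has $\Delta_{\tilde a}=-\Delta_a$. Equation (2) then has the solution $(1,s,\rho)e^{(\kappa-i\Delta_a)t}$, with

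$$
\rho=\frac g{\kappa-\Gamma/2-i\delta}
$$

and with $\kappa$ and $s$ fixed by the last two relations in Eq. (E3). Equation (E4) remains valid with $|s|^2$, $|\rho|^2$ and ${\rm Re}\,\rho$ in place of $s^2$, $\rho^2$ and $\rho$. For $\chi\gg g,\Gamma$ the growing root has $\kappa\approx\chi$ and $|s|\approx1$. Keeping the leading terms for $n\gg1$ gives Eq. (11).

*Stationary entanglement.* Consider constant pumps on $0\le z\le L$, with $z$ along the direction of the Stokes and idler waves. We neglect the acoustic group velocity. In the optical lines of Eqs. (1) and (2), the time derivative and the frequency shift are replaced by $\partial_t+v\partial_z$. The device is a single-pass amplifier with damped phonons, and we take it to be in its stationary state.

For $t\le0$ the coefficient equations are solved by

$$
(\alpha,\tilde\alpha,\beta)=(1,s,\rho)\,e^{\lambda t+(\kappa-\lambda)z/v},\qquad\lambda=\frac\Gamma2+\frac g\rho .
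$$

Here $\kappa>\lambda$ and $s$ are again related to $\chi$ by the last two relations in Eq. (E3). Light that leaves at $z=L$ keeps its weight in $W$. Vacuum entering at $z=0$ adds $v(1+s^2)e^{2\lambda t}$ per unit time to $S$, and $v(1-s^2)e^{2\lambda t}$ to $N$.

Integrating these inflows and the bulk rates (3) and (A1) over $t\le0$ gives

$$
E_{\mathcal N}\ge\ln\frac{1-s^2+\Lambda P_N}{1+s^2+\Lambda P_S},\qquad\Lambda=\frac{e^{2(\kappa-\lambda)L/v}-1}{2(\kappa-\lambda)} .\tag{F1}
$$

The bipartition is between one acoustic wave packet and the light inside and beyond the waveguide. For $\tilde\gamma=0$ and the optimal $\rho$, the right side tends to $E_{\rm G}$ as $L$ grows. The example in the main text uses $\tilde\gamma=\gamma$, $\rho=0.15$, $\kappa=1000\,\Gamma$ and $L=4$ cm, for which $S/N=0.494$.

*Side modes of the two-pump scheme.* In backward scattering $\Delta_{\tilde a}=\Delta_a=kv$. Neglect damping and $\Delta_b$, and set $|u|=|w|=g$. Solutions of Eq. (2) proportional to $e^{i\omega t}$ then satisfy

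$$
\omega(\omega^2-k^2v^2)=2kv\,g^2 .
$$

This cubic has nonreal roots exactly when $0<|k|v<3^{3/4}g$. A loop with $2\pi v/L>3^{3/4}g$ has no mode in that band.
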